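\documentclass[conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}

\title{A Short Proof of the Capacity Formula for Sum-networks from Block Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \textit{sum-network}, every terminal must compute the sum of the messages held by the sources. Tripathy and Ramamoorthy built such a network from each $2$-$(v,k,1)$ design and found its coding capacity, which depends on whether the characteristic of the message alphabet divides $k-1$. We give a short proof of their theorem, for the same networks and for arbitrary nonlinear codes. One counting argument and one code with message length $k$ cover all characteristics at once. The proof uses no entropy, probability or matrices.
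\end{abstract}

\section{Introduction}
Network coding can be used to compute functions of distributed data \cite{appuFKZ11}. A basic case with many terminals is the sum-network, in which each terminal wants the sum of all the messages \cite{ramamoorthyL13,raiD12}.

When terminals demand the messages themselves, the coding capacity is the same over every alphabet \cite{CannonsDFZ06}. Tripathy and Ramamoorthy \cite{tripathyR15} showed that this fails for sum-networks. Their network for a $2$-$(v,k,1)$ design has capacity $1$ over a finite field $\calF$ whose characteristic $ch(\calF)$ divides $k-1$, and capacity $\frac{k(k-1)}{k(k-1)+v-1}$ over any other finite field. Their proof has a separate upper bound and a separate code for each case, supported by five lemmas. The journal version \cite{tripathyR18} extends the analysis to other incidence structures, using the rank of an associated matrix for the bound and an integer matrix with prescribed row and column sums for the code. Reference \cite{raiD13} had earlier realized every positive rational number as the capacity of a sum-network, and \cite{tripathyR14} generalized that construction using graphs.

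\subsection{Main contribution}
\noindent $\bullet~$ We prove the full capacity theorem of \cite{tripathyR15} without dividing it into cases. Both directions concern a single list of linear functions of the messages, given in \eqref{eq:list}. The bottleneck edges of any solution must determine this list, and dividing the list evenly among them gives a solution.

\noindent $\bullet~$ The upper bound counts the values of the list and never recovers a message, so it does not matter whether $k-1$ is invertible. This makes the entropy bound of \cite[Theorem 1]{tripathyR15} and its independence calculation unnecessary. One substitution of zeros replaces the two lemmas proved there by conditional independence.

\noindent $\bullet~$ The code labels the coordinates of a block's message by the points of that block. It needs no colored incidence matrix or selector functions. Its message length is $k$, whereas \cite{tripathyR15} uses $k\lfloor v/k\rfloor$ when $ch(\calF)\nmid(k-1)$.

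Several ingredients come from earlier work. The network, identity \eqref{eq:key}, counting across all the bottleneck edges, and sending partial sums together with pieces of the block messages are all in \cite{tripathyR15}, with antecedents for graphs in \cite{tripathyR14}. The substitution of zeros is a direct form of the standard cut-set device of holding the other sources fixed, used in \cite{appuFKZ11} and \cite[Lemma 1]{tripathyR14}. The analogue of our labeling for $k=2$, which sends one of two symbols through each of two bottleneck edges, appears in \cite{dasR16}.

Sections \ref{sec:problem} and \ref{sec:construction} recall the model and the network. Section \ref{sec:upbound} proves the upper bound, and Section \ref{sec:lincode} gives the code and deduces the capacity.

\section{Problem formulation}
\label{sec:problem}
Let $\calF$ be a field with $q$ elements. A sum-network is a directed acyclic graph with designated sources, which have no incoming edges, and terminals, which have no outgoing edges. In an $(m,n)$ network code, each source holds a message in $\calF^m$ and each edge carries a vector in $\calF^n$. An edge leaving a source carries an arbitrary function of that source's message. Any other edge carries an arbitrary function of the vectors entering its tail.

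The code is a \textit{solution} if each terminal has a decoding function that maps its incoming vectors to the sum of all the messages, for every choice of messages. This is the same as the requirement in \cite{tripathyR15} of zero error for independent uniform messages. A solution is \textit{linear} if all these functions are $\calF$-linear. The \textit{capacity} is the supremum of the rate $m/n$ over all solutions.

\section{Construction using BIBDs}
\label{sec:construction}
Let $2\le k\le v$. A $2$-$(v,k,1)$ balanced incomplete block design (BIBD) consists of a set $P$ of $v$ points and a set $\calB$ of $k$-subsets of $P$, called blocks, such that any two distinct points lie in exactly one block \cite{Stinson}. Put $b=|\calB|$. The blocks through a point partition the other points, so their number $r$ is the same for every point. This and a count of incident point-block pairs give
\begin{equation}
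r(k-1)=v-1,\qquad bk=vr.
\label{eq:param}
\end{equation}

Let $I=P\cup\calB$. For $p\in P$ and $B\in\calB$, define subsets of $I$ by
\begin{equation*}
N_p=\{p\}\cup\{B'\in\calB: p\in B'\},\qquad N_B=\bigcup_{p\in B}N_p.
\end{equation*}
The sum-network $G$ of \cite{tripathyR15} has the following parts.
\begin{enumerate}
\item \textit{Sources and terminals}: for each $a\in I$, a source $s_a$ with message $X_a$, and a terminal $t_a$.
\item \textit{Bottleneck edges}: for each $p\in P$, an edge $e_p$ between two new nodes. For each $a\in N_p$, there is an edge from $s_a$ to the tail of $e_p$ and an edge from the head of $e_p$ to $t_a$.
\item \textit{Direct edges}: an edge from $s_c$ to $t_a$ for each $a\in I$ and $c\in I\setminus N_a$.
\end{enumerate}
Thus $t_p$ is fed by $e_p$, and $t_B$ by the edges $e_p$ with $p\in B$. For either kind of terminal $t_a$, the set $N_a$ indexes the sources that reach it through bottleneck edges. Write
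\begin{equation*}
Z_a=\sum_{c\in N_a}X_c \qquad (a\in I).
\end{equation*}

The index $B$ belongs to all $k$ of the sets $N_p$ with $p\in B$. No other index belongs to two of them, since two points lie in only one block. Hence
\begin{equation}
\sum_{p\in B}Z_p-Z_B=(k-1)X_B.
\label{eq:key}
\end{equation}

\begin{example}
\label{ex:fano}
The Fano plane has points $0,\dots,6$ and blocks $013$, $124$, $235$, $346$, $045$, $156$, $026$. Here $Z_0=X_0+X_{013}+X_{026}+X_{045}$, and \eqref{eq:key} for the first block reads $Z_0+Z_1+Z_3-Z_{013}=2X_{013}$.
\end{example}

\section{Upper bound on the coding capacity}
\label{sec:upbound}
The characteristic enters only through the number $\delta$ defined by $|(k-1)\calF|=q^{\delta}$. That is, $\delta=0$ if $ch(\calF)\mid(k-1)$, and $\delta=1$ otherwise.

\begin{theorem}
\label{thm:ub}
Every $(m,n)$ solution for $G$ satisfies $m(v+\delta b)\le nv$.
\end{theorem}
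\begin{IEEEproof}
Fix $a\in I$. Given any messages, replace $X_c$ by $0$ for all $c\notin N_a$. The bottleneck edges feeding $t_a$ carry the same vectors as before, its direct edges now carry constants, and it outputs the new total, which is $Z_a$. So each $Z_a$ is a function of the vectors on the bottleneck edges. By \eqref{eq:key}, so is the list
\begin{equation}
L=\Big((Z_p)_{p\in P},\ \big((k-1)X_B\big)_{B\in\calB}\Big).
\label{eq:list}
\end{equation}
The second part of $L$ takes $q^{m\delta b}$ values. Whatever the block messages are, we can give each $Z_p$ any value in $\calF^m$ by choosing $X_p$, which occurs in no other entry. Thus $L$ takes $q^{m(v+\delta b)}$ values, while the $v$ bottleneck edges together take at most $q^{nv}$.
\end{IEEEproof}

\section{Linear network code attaining the bound}
\label{sec:lincode}
\subsection{One code for every characteristic}
We now divide $L$ evenly among the bottleneck edges.

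\begin{theorem}
\label{thm:code}
The network $G$ has a linear $(k,k+\delta r)$ solution.
\end{theorem}
\begin{IEEEproof}
Label the $k$ coordinates of $X_B$ by the $k$ points of $B$, and write $X_B[p]$ for the coordinate labeled $p$. Let $e_p$ carry
\begin{equation*}
Z_p\quad\text{and}\quad\big((k-1)X_B[p]\big)_{B\ni p},
\end{equation*}
omitting the last $r$ symbols if $\delta=0$, as they are then zero. These $k+\delta r$ symbols depend only on messages available at the tail of $e_p$. Every other edge forwards its input, padded with zeros if needed.

Terminal $t_p$ receives $Z_p$. Terminal $t_B$ receives $Z_p$ for each $p\in B$ and knows all $k$ coordinates of $(k-1)X_B$, so it obtains $Z_B$ from \eqref{eq:key}. Each terminal $t_a$ then gets the total by adding to $Z_a$ the messages $X_c$, $c\notin N_a$, from its direct edges.
\end{IEEEproof}

\begin{example}
For Example \ref{ex:fano} in odd characteristic, this is a $(3,6)$ code. Edge $e_0$ carries $Z_0\in\calF^3$ and the symbols $2X_{013}[0]$, $2X_{026}[0]$, $2X_{045}[0]$. Terminal $t_{013}$ collects one coordinate of $2X_{013}$ from each of $e_0,e_1,e_3$. In characteristic $2$ the extra symbols vanish, leaving a $(3,3)$ code.
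\end{example}

\subsection{Capacity for BIBDs and Steiner triple systems}
A Steiner triple system is a $2$-$(v,3,1)$ design.

\begin{theorem}[Tripathy and Ramamoorthy \cite{tripathyR15}]
\label{thm:main}
The sum-network of any $2$-$(v,k,1)$ design has capacity $1$ if $ch(\calF)\mid(k-1)$, and capacity
\begin{equation*}
\frac{k(k-1)}{k(k-1)+v-1}
\end{equation*}
otherwise. A linear code attains the capacity. In particular, for a Steiner triple system on $v$ points, the capacity is $1$ in characteristic $2$ and $6/(v+5)$ in odd characteristic.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:param}, the bound in Theorem \ref{thm:ub} equals the rate in Theorem \ref{thm:code}:
\begin{equation*}
\frac{v}{v+\delta b}=\frac{k}{k+\delta r}=\frac{k(k-1)}{k(k-1)+\delta(v-1)}.
\end{equation*}
The last assertion is the case $k=3$.
\end{IEEEproof}

For each $d\ge2$, the nonzero vectors of $GF(2)^d$ form a Steiner triple system with blocks $\{x,y,x+y\}$, $x\ne y$. So the capacity can be $1$ in characteristic $2$ and arbitrarily small in every other characteristic.

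\section{Conclusion}
The capacity of these sum-networks is fixed by the size of the list \eqref{eq:list}, which the bottleneck edges must determine and can share equally. The alphabet affects the capacity only through the size of its image under multiplication by $k-1$. As the Appendix shows, the argument therefore applies to group alphabets as well.

\section{Appendix}
\subsection{Remark about group alphabets}
This remark is not needed for Theorem \ref{thm:main}. Following \cite{raiDS09}, let the alphabet be an abelian group $A$ of finite order $q>1$. Define the real number $\delta\in[0,1]$ by $|(k-1)A|=q^{\delta}$. Then the capacity of $G$ is still $v/(v+\delta b)$.

The proof of Theorem \ref{thm:ub} applies unchanged, since it never divides by $k-1$. For the code, replace each coordinate in the proof of Theorem \ref{thm:code} by a string of $\ell$ symbols, so that $m=k\ell$. Besides $Z_p$, edge $e_p$ must then carry $r\ell$ elements of $(k-1)A$. These have $q^{\delta r\ell}$ possible values and can be encoded injectively in $\lceil\delta r\ell\rceil$ symbols. As $\ell\to\infty$, the rate $k\ell/(k\ell+\lceil\delta r\ell\rceil)$ tends to $k/(k+\delta r)=v/(v+\delta b)$.

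For instance, the network of the Fano plane has capacity $1$ over $\mathbb{Z}_2$, $1/2$ over $\mathbb{Z}_3$, $2/3$ over $\mathbb{Z}_4$, and $\log 6/\log 18$ over $\mathbb{Z}_6$.

\end{document}
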